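\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PL}{\mathcal{PL}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\op}{o_{\P}}
\newcommand{\Op}{O_{\P}}
\newcommand{\law}{\overset{\mathcal{L}}{\longrightarrow}}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title{Exact conditions on the covariates for likelihood and pairwise likelihood inference in multivariate probit autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

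\begin{document}
\maketitle

\begin{abstract}
We study the conditional likelihood estimator and the two-step pairwise estimator in a multivariate probit autoregression with stationary, sequentially exogenous covariates. Franchi and Truquet proved that both are consistent when the covariates have a second moment, and asymptotically normal when their squared norm has an exponential moment. We show that strong consistency requires no moment and no compact parameter set. We then give a necessary and sufficient condition for asymptotic normality with the usual covariance matrices. The condition is the same for both estimators and is always satisfied under a second moment. No weaker moment of the norm of the covariates guarantees even the parametric rate, and without moments the convergence can be arbitrarily slow. The results extend to panel data, where they hold uniformly in the time horizon if the sites are independent.
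\end{abstract}

\section{Introduction}

The multivariate probit model describes correlated binary responses as the signs of a Gaussian vector \citep{ashford,chib}. Its likelihood is made of orthant probabilities, which are costly to compute. A common remedy is to fit the margins first and then the correlations, one pair at a time \citep{zhao,ting}. The same orthant probabilities complicate the theory, because the score is a ratio of two integrals that are both very small when a covariate is large.

For a single binary response, consistency and asymptotic normality under a second moment of the regressors are classical. See \citet{newey} for independent data and \citet{dejong} for the dynamic probit model. \citet{fahrmeir} and \citet{chen} treat generalized linear models under conditions on the information or design matrices. For binary vectors, \citet{bykhovskaya} study likelihood inference in a different autoregression, under a boundedness condition on the success probabilities. The closest work, and to our knowledge the most general one for the model below, is \citet{FT}.

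\medskip

The model is
\begin{equation}\label{model}
Y_{i,t}=\ind_{(0,\infty)}(\lambda_{i,t}+\varepsilon_{i,t}),\quad 1\le i\le k,\qquad
\lambda_t=C+\sum_{l=1}^pA_lY_{t-l}+BX_{t-1},
\end{equation}
where $X_t\in\R^d$ is a vector of covariates and $\varepsilon_t$ is centered Gaussian with an unknown correlation matrix. On a compact parameter set, Theorem 3.2 of \citet{FT} gives strong consistency, and asymptotic normality of the marginal estimators, when $\E\|X_0\|^2<\infty$. For the asymptotic normality of the likelihood estimator and of the pairwise correlation estimators, it assumes
\begin{equation}\label{expmom}
\E\exp\left(\kappa\|X_0\|^2\right)<\infty\quad\text{for some }\kappa>0.
\end{equation}
This excludes exponential, log-normal and Student covariates. Their Theorem 4.3 covers panels with $n$ sites and $T$ dates when $n,T\to\infty$, with a moment of order $2+\delta$ in place of the second moment.

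\medskip

We improve these two theorems in three ways.

First, all the estimators are strongly consistent as soon as the parameter is identified. No moment is needed, and the optimization may run over all regression coefficients and all positive definite correlation matrices.

Secondly, we replace \eqref{expmom} by a necessary and sufficient condition. It asks for a finite Fisher information together with a Lindeberg-type condition, and the first requirement does not imply the second. Both hold if $\E\|X_0\|^2<\infty$. For a single covariate that enters every equation, both hold whatever its tails. A counterexample shows that the second moment cannot be replaced in general by any weaker moment of $\|X_0\|$.

Thirdly, the same statements hold for panels. For independent sites, only $n$ has to grow, and the exact condition involves only the marginal law of the regressors.

\medskip

Section \ref{s2} contains the bounds on orthant probabilities on which the proofs rely. Section \ref{s3} deals with a single path and Section \ref{s4} with panel data. Section \ref{s5} concludes, and all the proofs are in Section \ref{s6}.

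\section{Bounds for Gaussian orthant probabilities}\label{s2}

Let $\mathcal R_m$ be the set of positive definite correlation matrices of size $m$. We identify $R\in\mathcal R_m$ with the vector $r$ of its entries above the diagonal, so that $\mathcal R_m$ is open and convex. When $m=1$, all the terms involving $r$ are absent. For $y\in\{0,1\}^m$, $\lambda\in\R^m$ and $\varepsilon\sim\mathcal N(0,R)$, set
\[
\pi_y(\lambda,R)=\P\left(\ind_{(0,\infty)}(\lambda_i+\varepsilon_i)=y_i,\ 1\le i\le m\right),\qquad L_y=-\log\pi_y.
\]
We write $\partial_u$ for the derivative in $\lambda$ in the direction $u\in\R^m$, and $\partial_i$ for $\partial/\partial\lambda_i$. Norms are Euclidean and a prime denotes transposition. Let $\varphi$ and $\Phi$ be the standard Gaussian density and CDF, and let
\[
\omega(s)=\frac{\varphi(s)^2}{\Phi(s)\Phi(-s)}.
\]
The usual bounds on Mills' ratio give, up to absolute constants,
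\begin{equation}\label{mills}
\Phi(-|s|)\asymp\frac{\varphi(s)}{1+|s|},\qquad\omega(s)\asymp(1+|s|)\varphi(s),\qquad s\in\R.
\end{equation}

\begin{prop}\label{bounds}
Let $\mathcal K\subset\mathcal R_m$ be compact. There is a constant $K$ such that the following relations hold for all $y,\lambda,u,i$ and all $R,\tilde R\in\mathcal K$.
\begin{enumerate}[label=\arabic*)]
\item $\|\nabla_\lambda L_y\|^2+\|\nabla_rL_y\|+\|\nabla_r^2L_y\|\le K(1+L_y)$.
\item $0\le\partial_u^2L_y\le u'R^{-1}u$ and $\|\nabla_r\partial_uL_y\|^2\le K(1+L_y)\,\partial_u^2L_y$.
\item $\omega(\lambda_i)\le\sum_y\pi_y(\partial_iL_y)^2=\sum_y\pi_y\,\partial_i^2L_y\le K\omega(\lambda_i)$.
\item $1+L_y(\lambda,\tilde R)\le e^{K\|\tilde r-r\|}\left(1+L_y(\lambda,R)\right)$.
\end{enumerate}
\end{prop}

\paragraph{Notes.}
\begin{enumerate}
\item \citet[Lemma 6.2.1]{dolgikh} bound $\|\nabla_\lambda L_y\|$ by a multiple of $1+\|\lambda\|$. We bound the derivatives by $L_y$ itself because, at the true parameter, the negative log-likelihood of one observation has moments of all orders whatever the law of $\lambda$.
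\item Convexity of $L_y$ in $\lambda$ is a classical consequence of \citet{prekopa}, and the first half of point 2) is well known. The second half applies the Cauchy--Schwarz inequality to the deficit in the variance inequality of \citet{BL}. This device is familiar from stability estimates for Poincar\'e inequalities, see \citet{courtade}.
\end{enumerate}

\section{Inference from a single path}\label{s3}

\subsection{Framework}

Set $\mathcal F_t=\sigma(X_s,\varepsilon_s:s\le t)$ and
\[
W_t=(1,Y_{t-1}',\dots,Y_{t-p}',X_{t-1}')'\in\R^q,\qquad q=1+kp+d.
\]
Let $\gamma_i'$ be the $i$th row of $(C,A_1,\dots,A_p,B)$. The parameter is $\theta=(\gamma,r)\in\R^{kq}\times\mathcal R_k$, with $\gamma=(\gamma_1,\dots,\gamma_k)$, and its true value is $\theta_0=(\gamma_0,r_0)$. We keep the notation $\lambda_{i,t}=\gamma_{0,i}'W_t$ for the true index, and write $B_i$ for the $i$th row of the true matrix $B$. Our standing assumptions are the following.

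\begin{enumerate}[label=\textbf{A\arabic*}]
\item The process $(X_t,\varepsilon_t)_{t\in\Z}$ is strictly stationary and ergodic.
\item The vector $\varepsilon_t$ is independent of $\mathcal F_{t-1}$ and has law $\mathcal N(0,R_0)$, with $R_0\in\mathcal R_k$.
\item For every $v\in\R^q\setminus\{0\}$, $\P(v'W_0=0)<1$.
\end{enumerate}

By Theorem 2.1 and Corollary 3.1 of \citet{FT}, stationarity and \textbf{A2} imply that \eqref{model} has a unique stationary solution, and that $Y_t$ is a fixed measurable function of $(X_{s-1},\varepsilon_s)_{s\le t}$. We always work with this solution. In particular, $W_t$ is $\mathcal F_{t-1}$-measurable, and $(W_t,Y_t)_t$ is ergodic under \textbf{A1}.

We observe $(W_t,Y_t)$ for $1\le t\le T$. For a non-empty set $I\subset\{1,\dots,k\}$, let $\theta^I$ collect the $\gamma_i$ and the $r_{i,l}$ with $i,l\in I$, and set
\[
L_t^I(\theta^I)=L_{(Y_{i,t})_{i\in I}}\left((\gamma_i'W_t)_{i\in I},\,(R(i,l))_{i,l\in I}\right).
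\]
We abbreviate $I=\{i\}$ to $i$ and $I=\{i,l\}$ to $il$, and omit $I=\{1,\dots,k\}$. The (pseudo) conditional likelihood estimator and the two-step estimator $(\hat\gamma,\hat r)$ are any measurable choices of
\begin{gather*}
\hat\theta_{\PL}\in\operatorname*{argmin}_{\theta\in\R^{kq}\times\mathcal R_k}\sum_{t=1}^TL_t(\theta),\\
\hat\gamma_i\in\operatorname*{argmin}_{\gamma_i\in\R^q}\sum_{t=1}^TL_t^i(\gamma_i),\qquad
\hat r_{i,l}\in\operatorname*{argmin}_{r\in(-1,1)}\sum_{t=1}^TL_t^{il}(\hat\gamma_i,\hat\gamma_l,r).
\end{gather*}
They are defined arbitrarily when no minimizer exists.

\paragraph{Note.} Assumption \textbf{A3} is necessary for identification: if $v'W_0=0$ a.s., then $\gamma_i$ and $\gamma_i+v$ produce the same path. It follows from each of the two identification assumptions of \citet{FT}. Under their \textbf{B5}, a relation $v'W_0=0$ cannot involve the covariates, and then $v=0$ because the lagged responses take every value with positive probability. Under their \textbf{B5'}, with independent noise and covariates, the lagged responses take every value conditionally on the covariates, which leads to the same conclusion.

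\subsection{Consistency and asymptotic normality}

\begin{theo}\label{cons}
Under \textbf{A1}--\textbf{A3}, almost surely, the minimizers above exist for all large $T$ and
\[
\hat\theta_{\PL}\longrightarrow\theta_0,\qquad\hat\gamma\longrightarrow\gamma_0,\qquad\hat r\longrightarrow r_0.
\]
\end{theo}

For asymptotic normality we introduce two conditions, each required for all $1\le i\le k$.

\begin{enumerate}[label=\textbf{M\arabic*}]
\item $\E\left[\|W_0\|^2\omega(\lambda_{i,0})\right]<\infty$.
\item For every $c>0$,
\[
\sum_{t=1}^T\Phi\left(\frac{c\|W_t\|}{\sqrt T}-|\lambda_{i,t}|\right)\ind_{\{\|W_t\|(1+|\lambda_{i,t}|)>\sqrt T\}}\overset{\P}{\longrightarrow}0.
\]
\end{enumerate}

Let $s_t^I=-\nabla L_t^I(\theta_0^I)$ be the score and $J^I=\E[s_0^I(s_0^I)']$ the information matrix. We say that $J^I$ is finite if $\E\|s_0^I\|^2<\infty$.

\begin{lem}\label{info}
Under \textbf{A1}--\textbf{A3}, $J^I$ is finite if and only if the expectation in \textbf{M1} is finite for every $i\in I$. In this case $J^I$ is positive definite.
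\end{lem}

Under \textbf{M1}, let $\psi_t$ be the vector with components
\[
\psi_t^i=(J^i)^{-1}s_t^i,\qquad
\psi_t^{il}=(J^{il}_{rr})^{-1}\left(s^{il}_{r,t}-J^{il}_{r\gamma_i}\psi_t^i-J^{il}_{r\gamma_l}\psi_t^l\right),\quad i<l,
\]
where the subscripts $r,\gamma_i,\gamma_l$ select blocks. Set $\Sigma=\E[\psi_0\psi_0']$. Our main result is the following.

\begin{theo}\label{main}
Assume \textbf{A1}--\textbf{A3}.
\begin{enumerate}[label=\arabic*)]
\item The following statements are equivalent.
\begin{enumerate}[label=\roman*)]
\item Conditions \textbf{M1} and \textbf{M2} hold.
\item $J$ is finite and $\sqrt T(\hat\theta_{\PL}-\theta_0)\law\mathcal N(0,J^{-1})$.
\item For every $i$, $J^i$ is finite and $\sqrt T(\hat\gamma_i-\gamma_{0,i})\law\mathcal N(0,(J^i)^{-1})$.
\item All the $J^i$ and $J^{il}$ are finite and $\sqrt T(\hat\gamma-\gamma_0,\hat r-r_0)\law\mathcal N(0,\Sigma)$.
\end{enumerate}
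\item When they hold, we have the expansions
\begin{align*}
\sqrt T(\hat\theta_{\PL}-\theta_0)&=\frac1{\sqrt T}\sum_{t=1}^TJ^{-1}s_t+\op(1),\\
\sqrt T(\hat\gamma-\gamma_0,\hat r-r_0)&=\frac1{\sqrt T}\sum_{t=1}^T\psi_t+\op(1).
\end{align*}
\item Under \textbf{M1} alone, $\sqrt T(\hat\theta_{\PL}-\theta_0)$ and $\sqrt T(\hat\gamma-\gamma_0)$ are bounded in probability.
\end{enumerate}
\end{theo}

Condition \textbf{M2} can be checked on the marginal law of the covariates, using the next condition.

\begin{enumerate}
\item[\textbf{M2'}] For every $i$, $x^2\,\P\left(\|X_0\|>x(1+|B_iX_0|)\right)\to0$ as $x\to\infty$.
\end{enumerate}

\begin{cor}\label{second}
Assume \textbf{A1}--\textbf{A3}.
\begin{enumerate}[label=\arabic*)]
\item \textbf{M2'} implies \textbf{M2}. The converse holds if the $X_t$ are i.i.d.
\item The statements i)--iv) of Theorem \ref{main} hold if
\[
\E\left[\frac{\|X_0\|^2}{1+|B_iX_0|^2}\right]<\infty,\qquad1\le i\le k.
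\]
This is the case if $\E\|X_0\|^2<\infty$. It is also the case, for any law of $X_0$, if $d=1$ and no entry of $B$ vanishes.
\end{enumerate}
\end{cor}

\paragraph{Notes.}
\begin{enumerate}
\item By Theorem \ref{cons}, restricting the optimization to a set that contains a neighborhood of $\theta_0$ does not change the minimizers for large $T$. The results therefore apply to the estimators of \citet{FT} when $\theta_0$ is interior.
\item If some $B_i$ vanishes, then $\lambda_{i,0}$ is bounded and \textbf{M1} reduces to $\E\|X_0\|^2<\infty$. The second moment is then necessary and sufficient.
\item \textbf{M1} does not imply \textbf{M2}. Take $X_t=(\log\xi_t,\xi_t\log\xi_t)'$, where the $\xi_t$ are i.i.d., independent of the noise, with $\P(\xi_0>x)=x^{-2}$ for $x\ge1$. Let $B_i=(1,0)$ for all $i$. Then $\lambda_{i,t}-\log\xi_{t-1}$ is bounded and \textbf{M1} follows from \eqref{mills}, but the limit in \textbf{M2'} equals $1$. All the information matrices are finite and $X_0$ has all moments of order less than $2$, yet ii), iii) and iv) are false. Informally, an observation with a large index carries almost no Fisher information, but it still rules out the parameters that would reverse the sign of its index. Condition \textbf{M2} says that such constraints are not felt at the scale $T^{-1/2}$.
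\end{enumerate}

\subsection{What can happen without a second moment}

Heavy tails might be expected only to speed up the estimation. The next result shows that they can also slow it down. Hence the second moment in Corollary \ref{second} is optimal even for the rate, and no rate can be added to Theorem \ref{cons}.

\begin{prop}\label{counter}
Let $k=p=1$, $d=2$ and $\theta_0=0$, so that $\hat\theta_{\PL}=\hat\gamma$.
\begin{enumerate}[label=\arabic*)]
\item Let $\Psi:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\Psi(x)=o(x^2)$ at infinity. There is a model satisfying \textbf{A1}--\textbf{A3} and $\E\Psi(\|X_0\|)<\infty$ for which $\sqrt T(\hat\theta_{\PL}-\theta_0)$ is not bounded in probability.
\item Let $\eta_T\to0$ be a positive sequence. There is a model satisfying \textbf{A1}--\textbf{A3} for which $\limsup_T\P(\|\hat\theta_{\PL}-\theta_0\|>\eta_T)>0$.
\end{enumerate}
\end{prop}

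\section{Inference for panel data}\label{s4}

We now observe $(W_{j,t},Y_{j,t})$ at sites $1\le j\le n$ and dates $1\le t\le T$. Every site follows \eqref{model} with the same parameter, and the criteria are summed over sites and dates. Set $\mathcal H_t=\sigma(X_{j,s},\varepsilon_{j,s}:j\ge1,\ s\le t)$.

\begin{enumerate}
\item[\textbf{P1}] The processes $(X_{j,t},\varepsilon_{j,t})_{t\in\Z}$ are strictly stationary, with a law not depending on $j$. For each $t$, the sequence $(\varepsilon_{j,t})_{j\ge1}$ is independent of $\mathcal H_{t-1}$ and i.i.d.\ with law $\mathcal N(0,R_0)$, $R_0\in\mathcal R_k$. The vector $W_{1,0}$ satisfies \textbf{A3}.
\end{enumerate}

Ergodicity in time is not assumed, so covariates that are constant in time are allowed. We consider two scenarios.

\begin{enumerate}
\item[\textbf{P2}] The sites are independent. Limits are taken as $n\to\infty$, uniformly in $T\ge1$.
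\item[\textbf{P2'}] Limits are taken as $\min(n,T)\to\infty$, and for every $f$ with $\E f(W_{1,1},Y_{1,1})^2<\infty$,
\begin{equation}\label{slln}
\frac1{nT}\sum_{j=1}^n\sum_{t=1}^Tf(W_{j,t},Y_{j,t})\longrightarrow\E f(W_{1,1},Y_{1,1})\quad\text{a.s.}
\end{equation}
\end{enumerate}

\begin{theo}\label{panel}
Assume \textbf{P1} and either \textbf{P2} or \textbf{P2'}. In Section \ref{s3}, replace the sample size $T$ by $nT$ and the sums over $t$ by sums over $(j,t)$. Then Theorem \ref{cons}, Lemma \ref{info}, Theorem \ref{main} and point 2) of Corollary \ref{second} remain valid, and \textbf{M2'} implies \textbf{M2}. Under \textbf{P2}, conditions \textbf{M2} and \textbf{M2'} are equivalent.
\end{theo}

\paragraph{Notes.}
\begin{enumerate}
\item Scenario \textbf{P2} corresponds to Assumption \textbf{C1} of \citet{FT}, but $T$ may now stay bounded. This matters for surveys with many sites and few dates.
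\item Their Assumption \textbf{C'1} allows covariates that are common to all sites. Under it, their Proposition 4.2 gives \eqref{slln} whenever $|f|\log^+|f|$ is integrable, so \textbf{P2'} holds.
\end{enumerate}

\section{Conclusion}\label{s5}

Estimating the correlation matrix of a multivariate probit autoregression requires no more from the covariates than estimating its margins. The full, marginal and pairwise likelihood methods are consistent whenever the parameter is identified, and their usual limit theorems hold or fail together.

Two questions are left open. Theorem \ref{main} characterizes convergence to the Gaussian laws built from the information matrices, and does not describe the other limits that may occur when \textbf{M1} or \textbf{M2} fails. Also, the covariates in Proposition \ref{counter} react to past responses, as \textbf{A2} permits. We do not know whether the rate can be slower than $T^{-1/2}$ when the covariates are independent of the whole noise sequence.

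\section{Supplementary material}\label{s6}

The letter $K$ denotes finite constants that may change from line to line. From Section \ref{frame} on, they may depend on $\theta_0$.

\subsection{Proof of Proposition \ref{bounds}}

Replacing $\mathcal K$ by its convex hull, we may assume that it is convex. Fix $y$ and omit it from the notation. Let $O$ be the orthant associated with $y$, and let $\nu$ be the law of $\varepsilon$ given $\lambda+\varepsilon\in O$. By Jensen's inequality,
\[
\exp\left(\tfrac14\E_\nu[\varepsilon'R^{-1}\varepsilon]\right)\le\pi^{-1}\,\E\exp\left(\tfrac14\varepsilon'R^{-1}\varepsilon\right)=2^{m/2}e^{L}.
\]
Hence
\begin{equation}\label{condmom}
\E_\nu\|\varepsilon\|^2\le K(1+L).
\end{equation}

Theorem 4.1 of \citet{BL} states that, for a probability density proportional to $e^{-V}$ with $V$ of class $\mathcal C^2$ and $\nabla^2V>0$, every $\mathcal C^1$ function $f$ with finite variance satisfies $\mathrm{Var}(f)\le\E[\nabla f'(\nabla^2V)^{-1}\nabla f]$. Apply it to
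\[
V(x)=\tfrac12x'R^{-1}x+\kappa\sum_i\max\{0,-(2y_i-1)(\lambda_i+x_i)\}^3,
\]
which satisfies $\nabla^2V\ge R^{-1}$, and let $\kappa\to\infty$. By dominated convergence, the bilinear form
\[
\mathcal Q(f,g)=\E_\nu[\nabla f'R\nabla g]-\mathrm{Cov}_\nu(f,g)
\]
is positive semi-definite on polynomials.

Let $\varphi_R$ be the density of $\varepsilon$, and let $\partial_v$ denote the derivative in $r$ in a unit direction $v$. Set $f_u(x)=u'R^{-1}x$ and $g_v(x)=\partial_v\log\varphi_R(x)$. Both $g_v$ and $\partial_vg_v$ are polynomials of degree at most two, with coefficients bounded on $\mathcal K$. Differentiating $\pi=\int_O\varphi_R(z-\lambda)\,dz$ under the integral sign, we obtain
\begin{gather*}
\partial_uL=-\E_\nu f_u,\qquad\partial_vL=-\E_\nu g_v,\qquad\partial_v^2L=-\E_\nu[\partial_vg_v]-\mathrm{Var}_\nu(g_v),\\
\partial_u^2L=u'R^{-1}u-\mathrm{Var}_\nu(f_u)=\mathcal Q(f_u,f_u),\\
\partial_u\partial_vL=\E_\nu[u'\nabla g_v]-\mathrm{Cov}_\nu(f_u,g_v)=\mathcal Q(f_u,g_v).
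\end{gather*}
Both $\mathrm{Var}_\nu(g_v)$ and $\mathcal Q(g_v,g_v)$ lie between $0$ and $\E_\nu[\nabla g_v'R\nabla g_v]$, which is at most $K(1+L)$ by \eqref{condmom}. Point 1) now follows from \eqref{condmom}, and point 2) from the Cauchy--Schwarz inequality for $\mathcal Q$. Point 4) follows by integrating $\|\nabla_r\log(1+L)\|\le K$ along a segment.

The equality in point 3) comes from differentiating $\sum_y\pi_y=1$ twice. Since $\sum_{y:y_i=1}\pi_y=\Phi(\lambda_i)$, the Cauchy--Schwarz inequality gives
\[
\sum_{y:y_i=1}\frac{(\partial_i\pi_y)^2}{\pi_y}\ge\frac{\varphi(\lambda_i)^2}{\Phi(\lambda_i)}.
\]
Adding the analogous bound for $y_i=0$ proves the lower bound. For the upper bound, note that a change of $\lambda_i$ can only affect the $i$th indicator. With $e_i$ the $i$th basis vector, this gives
\begin{equation}\label{tv}
\sum_y|\pi_y(\lambda+se_i,R)-\pi_y(\lambda,R)|\le2|\Phi(\lambda_i+s)-\Phi(\lambda_i)|,
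\end{equation}
and so $|\partial_i\pi_y|\le2\varphi(\lambda_i)$. If $\pi_y\ge\varphi(\lambda_i)^2$, then $L_y\le K(1+\lambda_i^2)$, and point 1) yields
\[
\pi_y(\partial_iL_y)^2=|\partial_i\pi_y|\,|\partial_iL_y|\le K(1+|\lambda_i|)\varphi(\lambda_i).
\]
Otherwise $\pi_y(\partial_iL_y)^2\le K\pi_y(1+L_y)\le K\sqrt{\pi_y}\le K\varphi(\lambda_i)$. We conclude with \eqref{mills}. \hfill$\square$

\subsection{A common framework for single paths and panels}\label{frame}

We write the sample as $(W_a,Y_a)_{1\le a\le N}$. The proofs of Theorem \ref{cons}, Lemma \ref{info} and Theorem \ref{main} use only the following properties.

\begin{enumerate}[label=\textbf{H\arabic*}]
\item The pairs $(W_a,Y_a)$ have a fixed common law, which satisfies \textbf{A3}. For some filtration $(\cG_a)$, $W_a$ is $\cG_{a-1}$-measurable, $Y_a$ is $\cG_a$-measurable, and $\P(Y_a=y\mid\cG_{a-1})=\pi_y(\lambda_a,R_0)$.
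\item For every square-integrable $f$, $N^{-1}\sum_af(W_a,Y_a)\to\E f(W_1,Y_1)$ a.s.
\item The sample and its filtration are the first half of a sample of size $2N$, which belongs to the same asymptotic scenario.
\end{enumerate}

For a single path they hold with $N=T$ and $\cG_a=\mathcal F_a$. By truncation, the convergence in \textbf{H2} holds in $L^1$ for every integrable $f$.

Suppose that $f$ is square-integrable and $\E[f(W_1,Y_1)\mid W_1]=0$. Then the $N^{-1/2}f(W_a,Y_a)$ are martingale differences. The sum of their conditional variances converges in probability to $\E[ff']$, and Lindeberg's condition holds because the pairs have the same law. These are the hypotheses of the martingale central limit theorem \citep[Theorem 35.12]{billingsley}, so
\begin{equation}\label{clt}
N^{-1/2}\sum_af(W_a,Y_a)\law\mathcal N(0,\E[ff']).
\end{equation}

When a set $I$ is fixed, we omit it from the notation. Then $\theta$, $\gamma$, $r$, $Y_a$, $L_a$, $s_a$ and $J$ refer to the coordinates in $I$, and $\hat\theta$ denotes a minimizer of $\sum_aL_a$. Since
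\begin{equation}\label{entropy}
\E\left[e^{L_1(\theta_0)}\mid W_1\right]=2^{|I|},
\end{equation}
the variable $L_1(\theta_0)$ has moments of all orders.

\subsection{Proof of Theorem \ref{cons}}

Fix $I$, and set $\bar L=N^{-1}\sum_aL_a$ and $e_0=\E L_1(\theta_0)$. By \eqref{entropy} and \textbf{H2}, $\bar L(\theta_0)\to e_0$ a.s. We first show that, for every $\eta>0$,
\begin{equation}\label{separation}
\liminf\ \inf_{\|\theta-\theta_0\|\ge\eta}\bar L(\theta)>e_0\quad\text{a.s.}
\end{equation}

\emph{Large regression coefficients.} Let $i\in I$ and let $v$ be a unit vector. Both values of $Y_{i,1}$ have positive conditional probability. By \textbf{A3}, there is thus $\alpha>0$ such that the event
\[
\{(2Y_{i,1}-1)v'W_1\le-2\alpha,\ \|W_1\|\le1/\alpha\}
\]
has positive probability. On this event, $L_1(\theta)\ge L_1^i(\gamma_i)\ge-\log\Phi(-\alpha\|\gamma_i\|)$ whenever $\gamma_i/\|\gamma_i\|$ is within distance $\alpha^2$ of $v$. Cover the unit sphere by finitely many such neighborhoods and apply \textbf{H2} to the indicators of the events. We find a constant $K_0$ such that, a.s.\ and eventually, $\bar L(\theta)\ge e_0+1$ for all $\theta$ with $\|\gamma\|\ge K_0$.

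\emph{Bounded regression coefficients.} Here we follow \citet{wald}. The function $\pi_y$ extends continuously to singular correlation matrices. Indeed, for a standard Gaussian vector $Z$, the vector $\lambda+R^{1/2}Z$ is continuous in $(\lambda,R)$ and, for each $(\lambda,R)$, has a.s.\ no zero coordinate. Thus $L_1$ is continuous, with values in $[0,\infty]$, on the compact set
\[
\mathcal C=\{\theta:\|\gamma\|\le K_0,\ R\in\overline{\mathcal R}_{|I|},\ \|\theta-\theta_0\|\ge\eta\}.
\]
The difference $\E L_1(\theta)-e_0$ is the mean Kullback--Leibler divergence between the conditional laws of $Y_1$ under $\theta_0$ and $\theta$. If it vanishes, these laws agree a.s. Their margins and \textbf{A3} then give $\gamma=\gamma_0$. Their bivariate margins give $r=r_0$, because in dimension two
\begin{equation}\label{plackett}
\frac{\partial}{\partial r}\pi_{(1,1)}(\lambda,R)=\varphi_R(\lambda)>0,\qquad-1<r<1
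\end{equation}
\citep{plackett}. Hence $\E L_1(\theta)>e_0$ on $\mathcal C$. By monotone convergence, each $\theta\in\mathcal C$ has a neighborhood $V$ and a level $M$ such that $\E\min(M,\inf_VL_1)>e_0$. A finite cover of $\mathcal C$ and \textbf{H2} complete the proof of \eqref{separation}.

By \eqref{separation}, the minimum of $\bar L$ over a small closed ball around $\theta_0$ is eventually global, and all the minimizers converge to $\theta_0$. This settles the case of $\hat\theta_{\PL}$ and of the $\hat\gamma_i$.

\emph{The second step.} Let $I=\{i,l\}$ and let $M$ be an integer. The criteria are uniformly continuous for $\|W_a\|\le M$ and $\theta$ near $\theta_0$. In averages restricted to $\|W_a\|\le M$, we may therefore replace $\hat\gamma$ by $\gamma_0$ with an error that tends to $0$ a.s. Since $\sum_aL_a^i(\hat\gamma_i)\le\sum_aL_a^i(\gamma_{0,i})$, it follows that
\[
\limsup\frac1N\sum_{a:\|W_a\|>M}L_a^i(\hat\gamma_i)\le\E\left[L_1^i(\gamma_{0,i})\ind_{\|W_1\|>M}\right]\quad\text{a.s.},
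\]
and likewise for $l$. Point 4) of Proposition \ref{bounds}, with $R$ the identity matrix, gives
\[
L_a^{il}(\hat\gamma,r_0)\le K\left(1+L_a^i(\hat\gamma_i)+L_a^l(\hat\gamma_l)\right).
\]
Consequently,
\[
\limsup\bar L(\hat\gamma,r_0)\le e_0+K\,\E\left[\left(1+L_1^i(\gamma_{0,i})+L_1^l(\gamma_{0,l})\right)\ind_{\|W_1\|>M}\right].
\]
Letting $M\to\infty$, we get $\limsup\bar L(\hat\gamma,r_0)\le e_0$ a.s. By \eqref{separation}, the minimum of $\bar L(\hat\gamma,\cdot)$ is eventually attained, and the minimizers converge to $r_0$. \hfill$\square$

\subsection{Proof of Lemma \ref{info}}

The score for $r$ is square-integrable by point 1) of Proposition \ref{bounds} and \eqref{entropy}. By point 3), the conditional second moment of the score for $\gamma_i$ lies between $\|W_1\|^2\omega(\lambda_{i,1})$ and $K$ times this quantity. This proves the equivalence.

Suppose that $h'Jh=0$. Then a.s.\ the derivative in the direction $h$ of every conditional probability of $Y_1$ vanishes at $\theta_0$. For the $i$th margin this reads $\varphi(\lambda_{i,1})h_{\gamma_i}'W_1=0$, so $h_{\gamma_i}=0$ by \textbf{A3}. The bivariate margins and \eqref{plackett} then give $h_r=0$. \hfill$\square$

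\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{info}, each of i)--iv) implies \textbf{M1}, which we assume throughout. It suffices to argue along an arbitrary sequence of samples in the asymptotic scenario. We fix such a sequence, indexed by $N$, and a set $I$.

\subsubsection{A decomposition of the criterion}

Under \textbf{M1}, the Hessian of $L_a$ need not have an integrable envelope near $\theta_0$. We only use an envelope along the set $\gamma=\gamma_0$, and rely on convexity in $\gamma$ for the rest, in the spirit of \citet{pollard}.

\begin{lem}\label{envelope}
There is a closed ball $\mathcal U\subset\mathcal R_{|I|}$ centered at $r_0$ such that
\[
\Gamma_a=\sup_{r\in\mathcal U}\left\{1+L_a(\gamma_0,r)+\|\nabla_r^2L_a(\gamma_0,r)\|+\|\nabla_r\nabla_\gamma L_a(\gamma_0,r)\|\right\}
\]
is integrable.
\end{lem}

\begin{proof}
By point 4) of Proposition \ref{bounds}, we can choose $\mathcal U$ so that $1+L_y(\lambda,R)\le\frac43(1+L_y(\lambda,R_0))$ on $\mathcal U$. With point 1) and \eqref{entropy}, this takes care of the first three terms. It also gives $\pi_y(\lambda,R_0)\le e^{1/4}\pi_y(\lambda,R)^{3/4}$. By points 2) and 3),
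\[
\pi_y(\lambda,R_0)\,\|\nabla_r\partial_iL_y\|\le K\pi_y^{1/4}(1+L_y)^{1/2}\left(\pi_y\,\partial_i^2L_y\right)^{1/2}\le K\omega(\lambda_i)^{1/2},
\]
where the functions without arguments are evaluated at $(\lambda,R)$. The supremum of the last term of $\Gamma_a$ thus has conditional expectation at most $K\sum_i\|W_a\|\omega(\lambda_{i,a})^{1/2}$, which is integrable by \textbf{M1}.
\end{proof}

By Theorem \ref{cons}, we can choose $\rho_N\to0$, with $\rho_N\sqrt N\to\infty$, such that all the estimators are within $\rho_N$ of their targets with probability tending to one. For fixed $M$, uniform continuity and \textbf{H2} show that $N^{-1}\sum_{\|W_a\|\le M}\nabla^2L_a(\theta)$ converges, uniformly in $\|\theta-\theta_0\|\le\rho_N$, to
\[
\E\left[\nabla^2L_1(\theta_0)\ind_{\|W_1\|\le M}\right]=\E\left[s_1s_1'\ind_{\|W_1\|\le M}\right].
\]
Set $\cB=\{a\le N:\|W_a\|\le M_N\}$ and $\cT=\{a\le N:\|W_a\|>M_N\}$. If $M_N\to\infty$ slowly enough, a diagonal argument gives
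\begin{equation}\label{bulk}
\sup_{\|\theta-\theta_0\|\le\rho_N}\Big\|\frac1N\sum_{a\in\cB}\nabla^2L_a(\theta)-J\Big\|=\op(1).
\end{equation}
We choose $\rho_N$ and $M_N=o(N^{1/4})$ so that they also work for the doubled sample of \textbf{H3}. Taking first and second moments respectively, we have for every integrable $f$
\begin{equation}\label{tail}
\frac1N\sum_{a\in\cT}f(W_a,Y_a)=\op(1),\qquad\frac1{\sqrt N}\sum_{a\in\cT}s_a=\op(1).
\end{equation}

For $\theta=(\gamma,r)=\theta_0+h/\sqrt N$ and $h=(u,v)$, define
\begin{gather*}
\beta_a(\theta)=L_a(\gamma,r)-L_a(\gamma_0,r)-\nabla_\gamma L_a(\gamma_0,r)'(\gamma-\gamma_0),\qquad\Pi_N(h)=\sum_{a\in\cT}\beta_a(\theta),\\
Z_N(h)=\sum_a\{L_a(\theta)-L_a(\theta_0)\},\qquad S=\frac1{\sqrt N}\sum_as_a,\qquad Q_N(h)=-h'S+\tfrac12h'Jh.
\end{gather*}
By point 2) of Proposition \ref{bounds}, $\beta_a\ge0$ and $\Pi_N(u,v)$ is convex in $u$. For $r\in\mathcal U$, Taylor's formula in $r$ gives
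\[
\left|L_a(\theta)-L_a(\theta_0)+s_a'(\theta-\theta_0)-\beta_a(\theta)\right|\le K\Gamma_a\|\theta-\theta_0\|^2.
\]
We use this on $\cT$, and Taylor's formula with \eqref{bulk} on $\cB$. By Lemma \ref{envelope} and \eqref{tail},
\begin{equation}\label{decomp}
Z_N(h)=Q_N(h)+\Pi_N(h)+\op(1)\|h\|^2,\quad\text{uniformly in }\|h\|\le\rho_N\sqrt N.
\end{equation}
For fixed $h$, the same bounds give
\begin{equation}\label{taillr}
Z_N^{\cT}(h):=\sum_{a\in\cT}\{L_a(\theta)-L_a(\theta_0)\}=\Pi_N(h)+\op(1).
\end{equation}

Let $\hat h=\sqrt N(\hat\theta-\theta_0)$. We have $Z_N(\hat h)\le0$, $\Pi_N\ge0$, $J>0$ and $S=\Op(1)$. Hence \eqref{decomp} gives $\hat h=\Op(1)$, which proves point 3).

\subsubsection{The role of condition M2}

\begin{lem}\label{penalty}
If \textbf{M2} holds for every $i\in I$, then $\Pi_N(h)=\op(1)$ for every $h$. Conversely, if $\Pi_N(u,0)=\op(1)$ for every $u$, then \textbf{M2} holds for every $i\in I$.
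\end{lem}

\begin{proof}
Set $w_a=\|W_a\|/\sqrt N$ and $\mathcal A_i=\{a\le N:w_a(1+|\lambda_{i,a}|)>1\}$. Since $1+|\lambda_{i,a}|\le K\|W_a\|$ and $M_N=o(N^{1/4})$, we have $\mathcal A_i\subset\cT$ for large $N$.

\emph{Direct part.} We work with square roots of likelihood ratios, as in \citet{lecam}. Fix $h$ and $c>\|h\|$. Let $H_a$ be the squared Euclidean distance between the vectors $(\sqrt{\pi_y})_y$ of observation $a$ under $\theta_0$ and under $\theta=\theta_0+h/\sqrt N$. We pass from one to the other by changing first $r$ and then each index in turn.

By point 1) of Proposition \ref{bounds}, $\sum_y\|\nabla_r\sqrt{\pi_y}\|^2\le K\sum_y\pi_y(1+L_y)^2\le K$. The change in $r$ thus has squared length at most $Kc^2/N$. The $i$th index moves by at most $cw_a$. If $a\notin\mathcal A_i$, then \eqref{mills} gives $\omega(\lambda_{i,a}+s)\le K_c\,\omega(\lambda_{i,a})$ for $|s|\le cw_a$. By point 3), this step then has squared length at most $K_cw_a^2\omega(\lambda_{i,a})$. If $a\in\mathcal A_i$, we use $(\sqrt x-\sqrt z)^2\le|x-z|$ and \eqref{tv}, which give the bound $2\Phi(cw_a-|\lambda_{i,a}|)$. By the triangle inequality, \textbf{M1}, \eqref{tail} and \textbf{M2},
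\[
\sum_{a\in\cT}H_a\le\frac{K_c}N\sum_{a\in\cT}\Big(1+\sum_{i\in I}\|W_a\|^2\omega(\lambda_{i,a})\Big)+K_c\sum_{i\in I}\sum_{a\in\mathcal A_i}\Phi(cw_a-|\lambda_{i,a}|)=\op(1).
\]

Let $\xi_a=\exp\{(L_a(\theta_0)-L_a(\theta))/2\}-1$. Then $\E[\xi_a^2\mid\cG_{a-1}]=H_a$ and $\E[\xi_a\mid\cG_{a-1}]=-H_a/2$. Let $\chi_a$ be the indicator of the $\cG_{a-1}$-measurable event
\[
\Big\{a\in\cT,\ \sum_{b\in\cT,\,b\le a}H_b\le1\Big\}.
\]
Both $\E\sum_a\chi_a\xi_a^2$ and the variance of the martingale $\sum_a\chi_a(\xi_a+H_a/2)$ are at most $\E\min(1,\sum_{\cT}H_a)$, which tends to $0$. With probability tending to one, $\chi_a=1$ for all $a\in\cT$. Hence $\sum_{\cT}\xi_a^2$ and $\sum_{\cT}\xi_a$ are $\op(1)$. As $|\log(1+x)-x|\le x^2$ for $|x|\le1/2$, we get $Z_N^{\cT}(h)=-2\sum_{\cT}\log(1+\xi_a)=\op(1)$. We conclude with \eqref{taillr}.

\emph{Converse part.} Fix $u$. The variable $\exp(-Z_N^{\cT}(u,0))$ is a product of factors with conditional mean one, so it is the density of a probability measure $\Q_N$. By \eqref{taillr}, it tends to one in probability. Scheff\'e's lemma shows that the total variation distance between $\Q_N$ and $\P$ tends to $0$.

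Fix $i\in I$ and let $\sigma_a\in\{-1,1\}$ be the sign of $\lambda_{i,a}$, with $\sigma_a=1$ if $\lambda_{i,a}=0$. Set $F_a=\{a\in\mathcal A_i,\ 2Y_{i,a}-1\ne\sigma_a\}$. By \eqref{mills},
\[
\P(F_a\mid\cG_{a-1})=\Phi(-|\lambda_{i,a}|)\ind_{a\in\mathcal A_i}\le Kw_a^2\omega(\lambda_{i,a})\ind_{a\in\cT}.
\]
Let $\tau$ be the first $a$ for which $F_a$ occurs, with $\tau=\infty$ if there is none. By \textbf{M1}, $\P(\tau\le N)\to0$, and hence
\[
\E_{\Q_N}\sum_{a\le\min(\tau,N)}\Q_N(F_a\mid\cG_{a-1})=\Q_N(\tau\le N)\longrightarrow0.
\]
It follows that
\[
\sum_{a\le N}\Q_N(F_a\mid\cG_{a-1})=\sum_{a\in\mathcal A_i}\Phi\left(-|\lambda_{i,a}|-\sigma_au_i'W_a/\sqrt N\right)
\]
tends to $0$ in probability under $\Q_N$, and therefore under $\P$. Apply this with the $2q$ vectors $u_i=\pm c\sqrt q\,e_l$, $1\le l\le q$. For each $a$, one of them satisfies $-\sigma_au_i'W_a\ge c\|W_a\|$. Adding the $2q$ sums gives \textbf{M2}.
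\end{proof}

\subsubsection{Sufficiency and the expansions}

Assume \textbf{M2}. Set $h^*=J^{-1}S$ and $\|h\|_J^2=h'Jh$, so that $2Q_N(h)=\|h-h^*\|_J^2-\|h^*\|_J^2$. Let $H$ be a finite set. By \eqref{decomp} and Lemma \ref{penalty},
\[
Q_N(\hat h)\le Z_N(\hat h)+\op(1)\le\min_HZ_N+\op(1)=\min_HQ_N+\op(1).
\]
In other words, $\|\hat h-h^*\|_J^2\le\min_{h\in H}\|h-h^*\|_J^2+\op(1)$. Since $h^*$ is tight and $H$ can be an arbitrarily fine net of an arbitrarily large ball, $\hat h=h^*+\op(1)$. This gives the expansions of $\hat\theta_{\PL}$ and of the $\hat\gamma_i$.

Now let $I=\{i,l\}$, and let $(\check u,\check v)$ be $\sqrt N$ times the error of the two-step estimator of $\theta_0^I$. We know that $\check u=\Op(1)$. On a cube, the non-negative convex function $\Pi_N(\cdot,v)$ is bounded by its largest value at the vertices. Lemma \ref{penalty} thus gives $\Pi_N(\check u,v)=\op(1)$, and hence $Z_N(\check u,v)=Q_N(\check u,v)+\op(1)$, for each fixed $v$. In particular $Z_N(\check u,\check v)\le Z_N(\check u,0)=\Op(1)$, and \eqref{decomp} implies $\check v=\Op(1)$. Repeating the net argument in the variable $v$ alone, we find that $\check v$ is within $\op(1)$ of the minimizer of $Q_N(\check u,\cdot)$:
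\[
\check v=J_{rr}^{-1}(S_r-J_{r\gamma}\check u)+\op(1).
\]
This proves point 2) under i). With \eqref{clt}, it shows that i) implies ii) and iv). Moreover, iv) implies iii), because the diagonal block of $\Sigma$ associated with $\gamma_i$ is $(J^i)^{-1}$.

\subsubsection{Necessity}

Suppose that $\hat h=(\hat u,\hat v)\law\mathcal N(0,J^{-1})$ for the set $I$. We show that \textbf{M2} holds for every $i\in I$. Taking $I=\{1,\dots,k\}$ or $I=\{i\}$, this will prove that each of ii) and iii) implies i). In this part, $(\hat\gamma,\hat r)$ denotes the joint minimizer $\hat\theta$.

\medskip
\emph{Step 1: $\hat h=h^*+\op(1)$ and $\Pi_N(\hat h)=\op(1)$.} With probability tending to one, $\sum_a\nabla L_a(\hat\theta)=0$. By \eqref{bulk}, \eqref{tail} and Lemma \ref{envelope}, this equation reads
\begin{equation}\label{foc}
S-J\hat h=\mathcal E+\op(1),\qquad
\mathcal E=\frac1{\sqrt N}\sum_{a\in\cT}\left\{\nabla L_a(\hat\gamma,\hat r)-\nabla L_a(\gamma_0,\hat r)\right\}.
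\end{equation}
In particular $\mathcal E=(\mathcal E_\gamma,\mathcal E_r)=\Op(1)$. Let $\Delta_a$ be the vector with coordinates $(\hat\gamma_i-\gamma_{0,i})'W_a$, $i\in I$, and set
\[
D_a=\int_0^1\partial^2_{\Delta_a}L_{Y_a}(\lambda_a+s\Delta_a,\hat R)\,ds,\qquad D=\sum_{a\in\cT}D_a=\hat u'\mathcal E_\gamma=\Op(1).
\]
Taylor's formula gives $0\le\beta_a(\hat\theta)\le D_a$.

We next show that $\mathcal E_r$ is negligible. Since $\hat\theta$ is a minimizer, \eqref{bulk} and \eqref{tail} give
\begin{equation}\label{tailloss}
\sum_{a\in\cT}L_a(\hat\theta)\le\sum_{a\in\cT}L_a(\theta_0)+\sum_{a\in\cB}\{L_a(\theta_0)-L_a(\hat\theta)\}=\op(N).
\end{equation}
By convexity, $1+L_{Y_a}(\lambda_a+s\Delta_a,\hat R)\le\Gamma_a+L_a(\hat\theta)$ for $0\le s\le1$. We integrate the second inequality in point 2) of Proposition \ref{bounds} along this segment and apply the Cauchy--Schwarz inequality:
\[
\|\mathcal E_r\|\le\frac K{\sqrt N}\sum_{a\in\cT}\left(\Gamma_a+L_a(\hat\theta)\right)^{1/2}D_a^{1/2}
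\le K\Big(\frac1N\sum_{a\in\cT}\left(\Gamma_a+L_a(\hat\theta)\right)\Big)^{1/2}D^{1/2}=\op(1).
\]
Multiplying \eqref{foc} by $\hat h'$, we get $\hat h'J(h^*-\hat h)=D+\op(1)$. Therefore
\[
\|h^*\|_J^2=\|\hat h\|_J^2+\zeta_N+\op(1),\qquad\zeta_N=\|h^*-\hat h\|_J^2+2D\ge0.
\]
Both $\|h^*\|_J^2$ and $\|\hat h\|_J^2$ converge to the same $\chi^2$ law. Hence $\E[e^{-\|\hat h\|_J^2}(1-e^{-\zeta_N})]\to0$. As $\hat h$ is tight, $\zeta_N=\op(1)$, which proves both claims.

\medskip
\emph{Step 2: $\Pi_N(\hat u,0)=\op(1)$.} Let $g(r)=\sum_{\cT}\{L_a(\hat\gamma,r)-L_a(\gamma_0,r)\}$. We have $\nabla g(\hat r)=\sqrt N\mathcal E_r=\op(\sqrt N)$. By points 1) and 4) of Proposition \ref{bounds} and \eqref{tailloss}, $\sup_{\mathcal U}\|\nabla^2g\|=\op(N)$. Thus $g(r_0)-g(\hat r)=\op(1)$. The claim follows from Step 1 and the bound
\[
|\Pi_N(\hat u,0)-\Pi_N(\hat u,\hat v)|\le|g(r_0)-g(\hat r)|+\frac{\|\hat u\|\,\|\hat v\|}N\sum_{a\in\cT}\Gamma_a.
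\]

\medskip
\emph{Step 3: $\Pi_N(u,0)=\op(1)$ for every fixed $u$.} Apply Steps 1 and 2 to the doubled sample of \textbf{H3}, with the same threshold $M_N$. Let $\tilde\gamma$ be the resulting estimator and $\tilde u=\sqrt N(\tilde\gamma-\gamma_0)$. Since the $\beta_a$ are non-negative, we may discard those with $a>N$. We obtain
\begin{equation}\label{double}
\Pi_N(\tilde u,0)=\op(1),\qquad\tilde u=\tfrac12(U_1+U_2)+\op(1),
\end{equation}
where $U_1$ and $U_2$ are the $\gamma$-blocks of $N^{-1/2}\sum J^{-1}s_a$, summed over $a\le N$ and over $N<a\le2N$ respectively.

We claim that $\inf_{u\in\mathcal O}\Pi_N(u,0)=\op(1)$ for every open ball $\mathcal O$. Let $x$ and $\rho$ be its center and radius, and suppose that the claim fails. Since $U_1$ is tight, there are $\eta>0$, a point $x_1$ and a subsequence along which the event
\[
E_N=\Big\{\inf_{u\in\mathcal O}\Pi_N(u,0)>\eta,\ \|U_1-x_1\|<\rho\Big\}\in\cG_N
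\]
has probability at least $\eta$. Under $\P(\cdot\mid E_N)$, the $s_a$ with $a>N$ are still martingale differences, with the same conditional variances. As $\P(\cdot\mid E_N)\le\eta^{-1}\P$, convergence in probability and Lindeberg's condition are preserved. Hence $U_2$ converges under $\P(\cdot\mid E_N)$ to a non-degenerate Gaussian law. The event
\[
E_N\cap\{\|U_2-(2x-x_1)\|<\rho/2\}
\]
thus has probability bounded away from zero. On it, $\|\frac12(U_1+U_2)-x\|<3\rho/4$. Outside an event of vanishing probability, we then have $\tilde u\in\mathcal O$ and $\Pi_N(\tilde u,0)>\eta$. This contradicts \eqref{double} and proves the claim.

Given $u$, take a simplex that contains $u$ in its interior. Around its vertices, take balls so small that $u$ lies in the convex hull of any choice of one point per ball. By convexity, $\Pi_N(u,0)$ is at most the largest of the infima over these balls, so it is $\op(1)$. The converse part of Lemma \ref{penalty} completes the proof. \hfill$\square$

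\subsection{Proof of Corollary \ref{second}}

Fix $i$ and set $U_a=\|W_a\|/(1+|\lambda_{i,a}|)$. Let $\tilde U_a=\|X\|/(1+|B_iX|)$, where $X$ is the covariate part of $W_a$. The other coordinates of $W_a$ are bounded, so
\begin{equation}\label{compare}
K^{-1}\tilde U_a\le U_a\le K(1+\tilde U_a).
\end{equation}

1) Assume \textbf{M2'}. By \eqref{compare}, $x^2\P(U_1>x)$ is bounded and tends to $0$ at infinity. Set $V_a=U_a/\sqrt N$. The $a$th term in \textbf{M2} vanishes unless $V_a(1+|\lambda_{i,a}|)^2>1$. In that case, if $cV_a\le1/2$, it is at most
\[
\Phi\left(\tfrac12(1-|\lambda_{i,a}|)\right)\le K(1+|\lambda_{i,a}|)^{-6}\le KV_a^3.
\]
Each term is therefore at most $K_c\min(1,V_a^3)$. By dominated convergence,
\[
N\,\E\min(1,V_1^3)=3\int_0^1Nx^2\,\P(U_1>x\sqrt N)\,dx\longrightarrow0,
\]
which proves \textbf{M2}.

Conversely, if $U_a>\sqrt N$, then the $a$th term in \textbf{M2} with $c=1$ is at least $\Phi(1)$. Hence \textbf{M2} and \eqref{compare} imply $\P(\max_{a\le N}\tilde U_a>K\sqrt N)\to0$. For i.i.d.\ covariates this means $N\P(\tilde U_1>K\sqrt N)\to0$, and \textbf{M2'} follows by monotonicity.

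2) The assumption gives $\E\tilde U_1^2<\infty$, hence \textbf{M2'}. It also gives $\E U_1^2<\infty$, hence \textbf{M1}, because $(1+|s|)^2\omega(s)$ is bounded. If $d=1$ and $B_i\ne0$, then $\tilde U_1\le1/|B_i|$. \hfill$\square$

\subsection{Proof of Proposition \ref{counter}}

Since $\theta_0=0$, the signs $\sigma_t=2Y_t-1$ are i.i.d.\ and symmetric. We insert rare blocks of large covariates in which a bisection makes the responses perfectly separable. This is the classical adversary against online learning of thresholds, see \citet{littlestone}.

\medskip
\emph{Construction.} Cut $\Z$ into blocks by a stationary renewal process, independent of the noise, in which successive blocks have i.i.d.\ types. Type $m\ge1$ has probability $1/T_m$ and length $\ell_m$. Type $0$ has the remaining probability and length $\ell_0=1$. If $t$ is a block of type $0$, draw $X_{t-1}$ uniformly in the unit disc, independently of everything else. If $\{t_0+1,\dots,t_0+\ell_m\}$ is a block of type $m\ge1$, set
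\[
X_{t_0+s-1}=\frac{3^s}{\delta_m}(1,-z_s)',\qquad z_s=\sum_{l=1}^{s-1}3^{-l}\sigma_{t_0+l},\qquad1\le s\le\ell_m.
\]
The constants are chosen inductively. Let $V_m\ge1$ be a bound for $\|W_t\|$ over the blocks of type less than $m$. With $T_0=1$, we take integers $\ell_m$ and $T_m$, and define $\delta_m$, so that
\[
\ell_m\ge\max(2,\ell_{m-1},m^4V_m^2),\qquad T_m\ge\max(2^m\ell_m,2T_{m-1}),\qquad\delta_m=\frac{\sqrt{\ell_m/T_m}}{10V_m}.
\]
The mean length $\mu$ of a block is at most $2$.

The type of the block containing $t$ and the position of $t$ in it form an irreducible positive recurrent Markov chain. The product of this chain with an independent i.i.d.\ sequence is ergodic, so \textbf{A1} holds. Assumption \textbf{A2} holds because $X_{t-1}$ only uses the noise up to time $t-1$, and the blocks of type $0$ ensure \textbf{A3}. We shall prove that
\begin{equation}\label{far}
\liminf_{m\to\infty}\P\left(\|\hat\theta_{\PL}\|>\delta_m/m\text{ for the sample of size }T_m\right)>0.
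\end{equation}

\emph{A favorable event.} A block starts at time $1$ with probability $1/\mu\ge1/2$. Given this, and for $j\le T_m/8$, consider the event that the $j$th block has type $m$, that the others among the first $T_m$ blocks have smaller types, and that the first $j-1$ blocks have total length at most $T_m/2$. A type is at least $m$ with probability at most $2/T_m$, and the mean length given a smaller type is at most $2$. By Markov's inequality, each of these disjoint events has probability at least $\frac12T_m^{-1}(1-2/T_m)^{T_m}$. With probability bounded away from zero, $\{1,\dots,T_m\}$ therefore consists of one complete block of type $m$ and of times of smaller type.

Given the blocks, the last two signs of this block differ with probability $1/2$. Finally, let $\bar S=\sqrt{2/\pi}\sum\sigma_tW_t$, where the sum runs over the times $1\le t\le T_m$ of type less than $m$. Given the blocks it is a sum of martingale differences, so $\P(\|\bar S\|>mV_m\sqrt{T_m})\le m^{-2}$. For large $m$, with probability bounded away from zero, the sample has the above form, the last two signs differ, and $\|\bar S\|\le mV_m\sqrt{T_m}$. We work on this event.

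\medskip
\emph{Comparison of likelihoods.} The log-likelihood ratio is $\Lambda(\theta)=\sum_tf(\sigma_t\theta'W_t)$, with $f=\log(2\Phi)$. Since $-1\le f''\le0$ and $2\Phi(x)\le e^{-x^2/2}$ for $x\le0$, we have
\[
\sqrt{2/\pi}\,x-\tfrac12x^2\le f(x)\le\sqrt{2/\pi}\,x,\qquad f(x)\le|x|-\tfrac12\min(x,0)^2.
\]
In the block of type $m$, set $z^*=\sum_{l=1}^{\ell_m}3^{-l}\sigma_{t_0+l}$. Then
\[
\tfrac12\le3^s\sigma_{t_0+s}(z^*-z_s)\le\tfrac32,\qquad1\le s\le\ell_m.
\]
At $\theta^*=(0,0,\delta_mz^*,\delta_m)'$, each observation of the block thus contributes at least $f(1/2)>0.3$. As $\|\theta^*\|\le2\delta_m$,
\[
\Lambda(\theta^*)\ge0.3\,\ell_m-2\delta_m\|\bar S\|-2\delta_m^2V_m^2T_m\ge0.28\,\ell_m-0.2\,m\sqrt{\ell_m}.
\]

Now let $\|\theta\|\le\delta_m/m$, and let $b_1,b_2$ be the last two coordinates of $\theta$. In the block,
\[
\theta'W_{t_0+s}=3^{s-\ell_m}x+\varrho_s,\qquad x=3^{\ell_m}(b_1-b_2z^*)/\delta_m,\qquad|\varrho_s|\le4/m.
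\]
One of the last two signs satisfies $\sigma_{t_0+s}x\le0$. The block therefore contributes at most
\[
\tfrac32|x|+4\ell_m/m-\tfrac12\max(|x|/3-4,0)^2\le K+4\ell_m/m.
\]
The other times contribute at most $\|\theta\|\,\|\bar S\|\le0.1\sqrt{\ell_m}$. Since $\ell_m\ge m^4$, we get $\Lambda(\theta)<\Lambda(\theta^*)$ for large $m$, uniformly in such $\theta$. A maximizer exists with probability tending to one by Theorem \ref{cons}, and \eqref{far} follows.

\medskip
\emph{Choice of the constants.} For point 1), note that $\sqrt{T_m}\,\delta_m/m\ge m/10$, so \eqref{far} rules out tightness. Moreover,
\[
\E\Psi(\|X_0\|)\le\Psi(1)+\sum_{m\ge1}\frac{\ell_m}{T_m}\Psi\left(20\cdot3^{\ell_m}V_m\sqrt{T_m/\ell_m}\right).
\]
Once $\ell_m$ is fixed, the $m$th term is below $2^{-m}$ for $T_m$ large enough, because $\Psi(x)=o(x^2)$.

For point 2), take $T_m=2^m\ell_m$. Then $\delta_m$ does not depend on $\ell_m$, and we choose $\ell_m$ so large that $\eta_{T_m}\le\delta_m/m$. \hfill$\square$

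\subsection{Proof of Theorem \ref{panel}}

Give the observation $(j,t)$ the label $a=(t-1)n+j$, and set $N=nT$ and
\[
\cG_{a-1}=\mathcal H_{t-1}\vee\sigma(\varepsilon_{l,t}:l<j).
\]
Then \textbf{H1} follows from \textbf{P1}, and \textbf{H3} is obtained by replacing $T$ by $2T$. Under \textbf{P2'}, \textbf{H2} is assumed.

Under \textbf{P2}, let $f$ be square-integrable and consider the sequences
\[
\mathbf A_j=\Big(\frac1T\sum_{t=1}^Tf(W_{j,t},Y_{j,t})\Big)_{T\ge1},\qquad j\ge1.
\]
By Birkhoff's theorem, they are i.i.d.\ random elements of the separable Banach space of convergent sequences, with the supremum norm. Their norm is integrable, because the supremum of the ergodic averages of an $L^2$ function is in $L^2$ \citep[Chapter 1]{krengel}. Their mean is the constant sequence $\E f(W_{1,1},Y_{1,1})$. The strong law of large numbers for integrable i.i.d.\ elements of a separable Banach space \citep[Corollary 7.10]{ledoux} gives \eqref{slln} as $n\to\infty$, uniformly in $T$. This is \textbf{H2}.

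The proofs of Theorem \ref{cons}, Lemma \ref{info} and Theorem \ref{main} now apply. So does the proof of Corollary \ref{second}, where independence is used only to deduce \textbf{M2'} from \textbf{M2}. Under \textbf{P2}, this last implication follows by taking $T=1$, since the observations are then i.i.d. \hfill$\square$

\end{document}
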